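\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{defi}{Definition}
\newtheorem{theorem}[defi]{Theorem}
\newtheorem{lem}[defi]{Lemma}
\newtheorem{fact}[defi]{Fact}
\newtheorem{opqn}[defi]{Open Question}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{kor}[defi]{Corollary}

\def\IN{\mathbb{N}}
\def\IZ{\mathbb{Z}}
\def\lecl{\leq_{\mathrm{cl}}}
\def\ltcl{<_{\mathrm{cl}}}
\def\nlecl{\nleq_{\mathrm{cl}}}
\def\eqcl{\equiv_{\mathrm{cl}}}
\def\LL{\mathcal{L}}
\def\Cross{\mathrm{Cross}}

\begin{document}

\title{Rigid numbers and computable Lipschitz degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A real number $x$ is {\em computably Lipschitz reducible} to a real number $y$ if, for some constant $c$ and all $n$, the first $n$ bits of $x$ can be computed from the first $n+c$ bits of $y$. We call a non-computable left-computable number $x$ {\em rigid} if the only left-computable numbers to which it is reducible are the numbers $ax+b$ with dyadic rationals $a>0$ and $b$. We prove that every Martin-L\"of random left-computable number is rigid, and we adapt the jump splitting technique of H\"olzl and Janicki to construct a rigid number that is nearly computable, and hence not random. The degrees above a rigid number form a copy of the divisibility lattice of the odd positive integers. With these tools we settle three basic questions about the computable Lipschitz degrees of the left-computable numbers: they are not dense; they have no maximal element, which answers a question of Yu and Ding; and their first-order theory is undecidable.
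\end{abstract}

\maketitle

\section{Introduction}

For a real number $x$ and $n\in\IN$, write $[x]_n:=\lfloor 2^nx\rfloor$; this integer encodes the binary expansion of $x$ up to the $n$-th bit after the point. A \emph{left-approximation} of $x$ is a computable non-decreasing sequence of rationals with limit $x$, and $x$ is \emph{left-computable} if it has one. A natural way of comparing such numbers is to ask for a Turing reduction that consumes hardly more bits than it produces.

\begin{defi}[Downey, Hirschfeldt, LaForte~\cite{DHL04}]
We say that $x$ is \emph{computably Lipschitz reducible} to $y$, written $x\lecl y$, if there are a constant $c\in\IN$ and a partial computable function $\psi$ such that $\psi(n,[y]_{n+c})=[x]_n$ for all $n\in\IN$.
\end{defi}

This reducibility was introduced, under the name \emph{strong weak truth table reducibility}, as a measure of relative randomness; see Downey and Hirschfeldt~\cite[Chapter~9]{DH10} for background. We write $\LL$ for the partial order of the cl-degrees of left-computable numbers.

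The best known alternative, Solovay reducibility, is well understood on the left-computable numbers. Its degrees have a greatest element, formed by the Martin-L\"of random numbers such as Chaitin's $\Omega$, and they are dense by a theorem of Downey, Hirschfeldt, and Nies~\cite{DHN02}. Much less is known about $\LL$. Yu and Ding~\cite{YD04} constructed two elements of $\LL$ without a common upper bound, and asked whether $\LL$ has maximal elements. Barmpalias~\cite{Bar05} gave a negative answer for the smaller structure of the cl-degrees of computably enumerable \emph{sets}, and Lewis and Barmpalias~\cite{LB07} did so for the larger structure of the cl-degrees of all real numbers. For the computably enumerable sets it is also known that the cl-degrees are not dense, as shown by Day~\cite{Day10} after work of Barmpalias and Lewis~\cite{BL06a}, and that their theory is undecidable, as shown by Ambos-Spies~\cite{AS17}. None of these results decides the corresponding question for $\LL$, and to our knowledge all three questions have remained open there; for undecidability, the gap was pointed out by Downey, Hirschfeldt, Nies, and Terwijn~\cite{DHNT06}.

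In this article we answer all three. The starting point is the easy observation that $x\lecl ax+b$ whenever $a>0$ and $b$ are dyadic rationals. We study numbers that have no further upper bounds.

\begin{defi}
A non-computable left-computable number $x$ is called \emph{rigid} if every left-computable $y$ with $x\lecl y$ is of the form $ax+b$ for dyadic rationals $a>0$ and $b$.
\end{defi}

What makes a number rigid is that its approximations move in very small jumps compared with the distance they still have to cover. Merkle and Titov~\cite{MT20} observed that Martin-L\"of random numbers behave in this way; in their terminology, these numbers are not \emph{speedable}. H\"olzl and Janicki~\cite{HJ23} then found non-speedable numbers that are not random, inside the following class.

\begin{defi}[Hertling, Janicki~\cite{HeJ23}]
A real number is called \emph{nearly computable} if it is the limit of a computable sequence $(x_t)_t$ of rationals such that, for every computable increasing $s\colon\IN\to\IN$, the sequence $(x_{s(i+1)}-x_{s(i)})_i$ converges to $0$ with a computable modulus.
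\end{defi}

We use two ideas from their article. The first, which they developed from a construction of Downey and LaForte~\cite{DL02}, is that a strategy in a priority construction need not make a jump itself. It can hand the jump to the strategies of higher priority, which split it into pieces and execute these at their own pace. The second is that, for nearly computable numbers, a lower bound on the size of a jump yields a computable upper bound on the stage at which it occurs.

The article is organized as follows. The second section collects some tools. In the third section we show that all random left-computable numbers are rigid, and conclude that $\LL$ is not dense: no left-computable number lies strictly between $\Omega$ and $3\Omega$. In the fourth section we answer the question of Yu and Ding and determine the degrees above a rigid number; see Figure~\ref{fig:cone}. In the fifth section we use jump splitting to construct a rigid number that is nearly computable, so that density fails among the non-random numbers as well. In the final section we code finite graphs above this number and obtain that the theory of $\LL$ is undecidable.

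\begin{figure}[ht]
\begin{tikzpicture}[xscale=1.5,yscale=1.05]
\node (1) at (0,0) {$x$};
\node (3) at (-1.5,1) {$3x$};
\node (5) at (0,1) {$5x$};
\node (7) at (1.5,1) {$7x$};
\node at (2.5,1) {$\cdots$};
\node (9) at (-2.5,2) {$9x$};
\node (15) at (-1.5,2) {$15x$};
\node (21) at (-0.5,2) {$21x$};
\node (25) at (0.5,2) {$25x$};
\node (35) at (1.5,2) {$35x$};
\node at (2.5,2) {$\cdots$};
\draw (1)--(3) (1)--(5) (1)--(7) (3)--(9) (3)--(15) (3)--(21)
(5)--(15) (5)--(25) (5)--(35) (7)--(21) (7)--(35);
\end{tikzpicture}
\caption{The first levels of $\LL$ above a rigid number $x$, according to Proposition~\ref{prop:cone}. Such numbers are provided by Theorems~\ref{thm:random} and~\ref{thm:construction}.}
\label{fig:cone}
\end{figure}

\section{Preliminaries}

A \emph{cell} of \emph{level} $n\in\IN$ is an interval $[j2^{-n},(j+1)2^{-n})$ with $j\in\IZ$. Note that an interval $(u,v]$ contains a multiple of $2^{-n}$ if and only if $[u]_n<[v]_n$. We write $\|u\|$ for the distance from $u$ to the nearest integer, and fix a standard enumeration $(\varphi_e)_e$ of the partial computable functions. \emph{Random} always means Martin-L\"of random. We need the following known results.

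\begin{fact}[Demuth~\cite{Dem75}; see also~\cite{DHN02}]\label{fact:demuth}
If $x$ and $y$ are left-computable and $x$ is random, then $x+y$ is random. In particular, so is $kx$ for every integer $k\geq1$.
\end{fact}

\begin{fact}[Barmpalias, Lewis-Pye~{\cite[Theorem~1.7]{BLP17}}]\label{fact:limit}
Let $x$ and $y$ be random numbers with increasing left-approximations $(x_s)_s$ and $(y_s)_s$. Then $\lim_s\frac{y-y_s}{x-x_s}$ exists, and it depends only on $x$ and $y$.
\end{fact}

\begin{fact}[Hertling, Janicki~\cite{HeJ23}; Stephan, Wu~\cite{SW05}]\label{fact:nc}
Let $x$ be left-computable and nearly computable. Then, for every left-approximation $(x_s)_s$ of $x$, the sequence $(x_{s+1}-x_s)_s$ converges to $0$ with a computable modulus. Moreover, $x$ is not random.
\end{fact}

The first lemma provides the upper bounds that every number has.

\begin{lem}\label{lem:affine}
Let $k\geq1$ and $c\geq0$ be integers and let $b$ be a dyadic rational. Then $x\lecl k2^{-c}x+b$ with constant $c$. In particular, $x\eqcl 2^jx+b$ for all $j\in\IZ$.
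\end{lem}
\begin{proof}
Let $y:=k2^{-c}x+b$. For almost all $n$ the number $2^{n+c}b$ is an integer, and then
\[
[x]_n=\left\lfloor\frac{[y]_{n+c}-2^{n+c}b}{k}\right\rfloor .
\]
The finitely many remaining values can be stored in a table. For the second claim, apply the first in both directions.
\end{proof}

The second lemma is the standard translation of a reduction into a statement about approximations.

\begin{lem}\label{lem:sync}
Let $x$ and $y$ be irrational numbers with left-approximations $(x_s)_s$ and $(y_s)_s$, and let $x\lecl y$ with constant $c$. Then there is a computable increasing $f\colon\IN\to\IN$ such that, for all $n\leq s$, if $(x_{f(s)},x_{f(s+1)}]$ contains a multiple of $2^{-n}$, then $(y_{f(s)},y_{f(s+1)}]$ contains a multiple of $2^{-n-c}$.
\end{lem}
\begin{proof}
Let $\psi$ witness the reduction. Let $f(s)$ be the least $t$ above all earlier values of $f$ such that, for all $n\leq s$, the computation of $\psi(n,[y_t]_{n+c})$ halts within $t$ steps with value $[x_t]_n$. Such a $t$ exists because $x$ and $y$ are irrational. For $n\leq s$, the equality $[y_{f(s)}]_{n+c}=[y_{f(s+1)}]_{n+c}$ now implies $[x_{f(s)}]_n=[x_{f(s+1)}]_n$.
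\end{proof}

\section{Non-density}

In this section we prove our first main result. If $x\lecl y$, then the approximation of $y$ has to pass a dyadic grid point whenever that of $x$ does. For random $x$, both approximations make such small jumps that we can tell quite precisely where they are at these moments. This forces the quotient in Fact~\ref{fact:limit} to map one grid into the other.

\begin{theorem}\label{thm:random}
Let $x$ and $y$ be left-computable, let $x$ be random, and let $x\lecl y$ with constant $c$. Then $y=k2^{-c}x+b$ for an integer $k\geq1$ and a dyadic rational $b$. In particular, $x$ is rigid.
\end{theorem}
\begin{proof}
Both $x$ and $y$ are non-computable, and thus irrational. Choose increasing left-approximations $(x_s)_s$ and $(y_s)_s$. After passing to subsequences, we may assume that Lemma~\ref{lem:sync} holds with $f$ the identity. Write $r_s:=x-x_s$. By Fact~\ref{fact:limit}, applied to the two approximations $(x_s)_s$ and $(x_{s+1})_s$ of $x$, we have
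\begin{equation}\label{eq:nonspeed}
\lim_s\frac{r_{s+1}}{r_s}=1,
\end{equation}
which is the non-speedability of $x$. Applying Fact~\ref{fact:limit} to $x$ and the random number $x+y$, we also obtain a real number $D\geq0$ with
\begin{equation}\label{eq:derivative}
\lim_s\frac{y-y_s}{r_s}=D.
\end{equation}
Let $k:=2^cD$ and $b:=y-Dx$.

Fix $\varepsilon\in\{0,1\}$ and let $d_n:=([x]_n-\varepsilon)2^{-n}$, so that $0<x-d_n<2^{1-n}$. For large $n$ there is an $s=s(n)$ with $x_s<d_n\leq x_{s+1}$, and $s(n)$ tends to infinity. Since $r_{s+1}\leq x-d_n<r_s$, equation~\eqref{eq:nonspeed} shows that both $r_s$ and $r_{s+1}$ equal $x-d_n+o(2^{-n})$. By~\eqref{eq:derivative}, both $y-y_s$ and $y-y_{s+1}$ therefore equal $D(x-d_n)+o(2^{-n})$.

Equation~\eqref{eq:nonspeed} also gives $2^{-(s+1)/2}\leq r_{s+1}<2^{1-n}$ for large $n$, and hence $s\geq n$. Thus Lemma~\ref{lem:sync} applies, and there is an integer $i_n$ with $y_s<i_n2^{-n-c}\leq y_{s+1}$. It follows that
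\[
y-i_n2^{-n-c}=D(x-d_n)+o(2^{-n}).
\]
Multiplying by $2^{n+c}$ and rearranging, we obtain
\[
\lim_n\big\|2^{n+c}b+k([x]_n-\varepsilon)\big\|=0.
\]
This holds for both values of $\varepsilon$. Taking the difference shows that $k$ is an integer, and then $\|2^{n+c}b\|$ tends to $0$. As $\|2u\|=2\|u\|$ whenever $\|u\|<1/4$, this is only possible if $\|2^{n+c}b\|=0$ for large $n$. So $b$ is dyadic. Finally, $k\neq0$ because $y$ is irrational.
\end{proof}

\begin{kor}\label{kor:nondense}
Let $x$ be left-computable and random. Then $x\ltcl3x$, and there is no left-computable $y$ with $x\ltcl y\ltcl3x$. In particular, $\LL$ is not dense.
\end{kor}
\begin{proof}
Let $k$ and $l$ be odd and positive with $kx\lecl lx$. Since $kx$ is random, it is rigid, so $lx=akx+b$ with dyadic $a$ and $b$. As $x$ is irrational, $l=ak$, and hence $k$ divides $l$. Together with Lemma~\ref{lem:affine} this gives $x\ltcl3x$. If $x\lecl y\lecl3x$, then Theorem~\ref{thm:random} and Lemma~\ref{lem:affine} give $y\eqcl kx$ for an odd $k$, and $k$ must divide~$3$.
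\end{proof}

Theorem~\ref{thm:random} also yields explicit witnesses for the theorem of Yu and Ding. The numbers $\Omega$ and $\Omega+\sqrt2$ are both rigid, so a common upper bound in $\LL$ would lead to an equation $a\Omega+b=a'(\Omega+\sqrt2)+b'$ with dyadic coefficients and $a'>0$. This is impossible, as $\Omega$ is not computable and $\sqrt2$ is irrational.

\section{Non-maximality}

In this section we answer the question of Yu and Ding. The obvious candidate for a number strictly above $x$ is $3x$. It can only fail if the approximations of $x$ skip a fixed proportion of every cell, and then they change so rarely that we can afford to record all of their changes in another number.

\begin{lem}\label{lem:sparse}
Let $x$ be left-computable and non-computable, and let $k$ and $l$ be odd positive integers such that $k$ does not divide $l$. If $kx\lecl lx$, then there is a left-computable $x'$ such that $x\lecl x'+w$ for every left-computable $w$.
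\end{lem}
\begin{proof}
We may assume that $x\in(0,1)$. Let $c$ be the constant of the reduction. By Lemma~\ref{lem:sync}, there is a left-approximation $(x_s)_s$ of $x$ in $[0,1)$ such that, for all $m\leq s$, if $(x_s,x_{s+1}]$ contains a multiple of $2^{-m}/k$, then it contains a multiple of $2^{-m-c}/l$. Fix $h\in\IN$ with $2^h\geq2^{c+1}kl$, and let $A_n:=\{x_s\colon s\geq n\}$.

We claim that every cell $I=[j2^{-m},(j+1)2^{-m})$ of level $m\leq n$ contains a cell of level $m+h$ that is disjoint from $A_n$. Let
\[
p:=(j+1/k)\,2^{-m}\qquad\text{and}\qquad\delta:=2^{-m-c}/(kl).
\]
As $k\geq3$, we have $(p-\delta,p+\delta)\subseteq I$. As $k$ does not divide $2^cl$, the distance from $p$ to any multiple of $2^{-m-c}/l$ is at least $\delta$. There are three cases:
\begin{itemize}
\item If $p\leq x_n$, then $(p-\delta,p)$ is disjoint from $A_n$.
\item If $p\geq x$, then $(p,p+\delta)$ is disjoint from $A_n$.
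\item Otherwise $p\in(x_s,x_{s+1}]$ for some $s\geq n$. This interval also contains a point at distance at least $\delta$ from $p$. So one of $(p-\delta,p)$ and $(p,p+\delta)$ is contained in $(x_s,x_{s+1})$, and hence is disjoint from $A_n$.
\end{itemize}
Every open interval of length $\delta$ contains a cell of level $m+h$, so the claim follows.

Applying the claim for $m=0,h,2h,\dots$ shows that at most $(2^h-1)^{\lceil n/h\rceil}$ cells of level $n$ meet $A_n$. The same bound then holds for the number of $s\geq n$ with $[x_s]_n<[x_{s+1}]_n$. Define
\[
x'_t:=\sum\big\{2^{-n}\colon n\leq s<t\text{ and }[x_s]_n<[x_{s+1}]_n\big\},
\]
with one summand for each pair $(n,s)$. Since $\sum_n(2^h-1)^{\lceil n/h\rceil}2^{-n}$ converges, $(x'_t)_t$ is a left-approximation of some number $x'$.

Let $(w_t)_t$ be a left-approximation of a number $w$, and put $y:=x'+w$ and $y_t:=x'_t+w_t$. If $t\geq n$ and $y-y_t<2^{-n}$, then $[x_s]_n$ is constant for $s\geq t$, and hence $[x_t]_n=[x]_n$. Thus $y$ computes $x$, and in particular $y$ is irrational. Given $n$ and $[y]_n$, we can therefore find a $t\geq n$ with $[y_t]_n=[y]_n$ and output $[x_t]_n$. This shows $x\lecl y$.
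\end{proof}

Our second main result follows.

\begin{theorem}\label{thm:maximal}
For every left-computable $x$ there is a left-computable $y$ with $x\ltcl y$.
\end{theorem}
\begin{proof}
If $x$ is computable, take $y:=\Omega$. If $3x\nlecl x$, take $y:=3x$. Otherwise Lemma~\ref{lem:sparse} gives $x\lecl x'+\Omega$ for a left-computable $x'$. This sum is random by Fact~\ref{fact:demuth}, so by Corollary~\ref{kor:nondense} we can take $y:=3(x'+\Omega)$.
\end{proof}

The same lemma determines the degrees above any rigid number, random or not.

\begin{prop}\label{prop:cone}
Let $x$ be rigid. Then mapping $k$ to the degree of $kx$ is an isomorphism from the odd positive integers, ordered by divisibility, onto the set of degrees in $\LL$ that are greater than or equal to the degree of $x$.
\end{prop}
\begin{proof}
By rigidity and Lemma~\ref{lem:affine}, the map is onto and preserves the order. Suppose that $kx\lecl lx$ although $k$ does not divide $l$, and let $x'$ be as in Lemma~\ref{lem:sparse}. Then both $x'$ and $x'+\sqrt2$ are of the form $ax+b$ with rational $a$ and $b$, and so is their difference $\sqrt2$. This is impossible, as $x$ is not computable and $\sqrt2$ is irrational.
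\end{proof}

\section{Rigid non-randoms}

In this section we show that rigidity does not characterize randomness. This third main result will also be the basis of the coding in the next section.

\begin{theorem}\label{thm:construction}
There exists a rigid number in $(0,1)$ which is nearly computable.
\end{theorem}

We will construct an increasing left-approximation $(x_t)_t$ of a number $x$. Fix an effective list of triples $((y_t)_t,\psi,c)$, where $(y_t)_t$ is a computable non-decreasing sequence of rationals in $[0,1)$, where $\psi$ is partial computable, and where $c\in\IN$. We can arrange that every left-computable number in $(0,1)$ occurs as a limit $y:=\lim_ty_t$ together with every $\psi$ and every $c$. For the $e$-th triple we have the requirement
\begin{align*}
\mathcal{R}_e\colon\ &y\text{ irrational and }(\forall n)\;\psi(n,[y]_{n+c})=[x]_n\\
&\Rightarrow\ y=k2^{-c}x+b\text{ for some }k\in\IN\text{ and some dyadic }b.
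\end{align*}
Near computability is ensured by the requirements of H\"olzl and Janicki~\cite{HJ23},
\[
\mathcal{P}_e\colon\ \varphi_e\text{ total and increasing}\ \Rightarrow\ (x_{\varphi_e(i+1)}-x_{\varphi_e(i)})_i\text{ converges computably to }0.
\]

As in their work, a strategy that wants to make a jump hands it to the next strategy of higher priority. A strategy for $\mathcal{P}_e$ splits the jump into small pieces and waits for $\varphi_e$ in each of them. What is new is that the strategies for $\mathcal{R}_e$ split jumps as well, in order to control how far $y$ has to move.

Suppose that we know how to cross any cell of any level $n$ in such a way that $y$ must gain $k-1$ units of size $2^{-n-c}$. We try to improve this to $k$ units on a cell $I$. To this end we let the strategies of lower priority work inside $I$, executing all of their jumps by the known method. This keeps $y$ on or above a line of slope $(k-1)2^{-c}$. If $y$ never rises above the line, then it is an affine function of $x$ and we are done. If it does, by however little, we cross the rest of $I$ in pieces so small that this lead survives. When $x$ leaves $I$, the reduction forces $y$ to round its lead up to a full additional unit. As $y$ is bounded, these improvements must come to an end.

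Exploiting such rounding losses goes back to Yu and Ding~\cite{YD04} and to Barmpalias and Lewis~\cite{BL06b}. The verification looks at an innermost procedure call that never returns, as in Nies' golden run method~\cite{Nie09}. Hertling and Janicki~\cite{HeJ26} have turned jump splitting into a general theorem, but we give a direct construction because we need exact control over the position of $x_t$.

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
A \emph{strategy} is a program with a \emph{rank} $i\in\IN$ and a \emph{home} cell. Strategies of rank $2e$ work for $\mathcal{R}_e$, and those of rank $2e+1$ work for $\mathcal{P}_e$. When a strategy is \emph{applied}, it resumes its program and runs until it \emph{requests} a cell. It is then suspended until it is applied again. While running, it can create, apply and discard \emph{children}, which are strategies of rank $i+1$. The \emph{position} of a strategy is the right endpoint of the cell it requested last; initially it is the left endpoint of its home.

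We start with $x_0:=0$ and a single strategy of rank $0$ with home $[0,1)$. At stage $t$ we apply this strategy, and let $x_{t+1}$ be the right endpoint of the cell that it requests. In all programs, $t$ denotes the stage at which the instruction in question is executed.

We define two basic operations:
\begin{itemize}
\item A strategy whose position is the left endpoint of a cell $K$ can \emph{wait in $K$} until some condition holds. It creates a child with home $K$ and repeats the following. If the condition holds, it discards the child and the wait ends. Otherwise it applies the child and requests the cell that the child has requested.
\item A strategy whose position $z$ lies in a cell $K=[p,q)$ can \emph{complete} $K$. It takes the least $m$ such that $z$ and $q$ are multiples of $2^{-m}$, and requests the cells of level $m$ in $[z,q)$ from left to right.
\end{itemize}

Every strategy begins by requesting the first quarter of its home. Let $H$ denote the second quarter. The rest of the program depends on the rank.

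\smallskip

\emph{Strategy for $\mathcal{P}_e$:} Create a \emph{main child} with home $H$, and repeat the following forever. Apply the main child, and let $K$ be its request. Split $K$ into cells of a common level at least $t$, called \emph{pieces}. For each piece $K'$, from left to right, wait in $K'$ until there is an $i\leq t$ such that $\varphi_e(i)$ halts within $t$ steps, $\varphi_e(i)\leq t$ and $x_{\varphi_e(i)}\in K'$; then complete $K'$.

\smallskip

\emph{Strategy for $\mathcal{R}_e$:} Call $\Cross(2^{n+c}+1,H,0)$, where $n$ is the level of $H$.

\smallskip

The procedure $\Cross(k,I,w)$ takes a number $k\in\IN$, a cell $I=[p,q)$ of some level $n$ whose left endpoint is the current position, and a multiple $w$ of $2^{-n-c}$. If $k=0$, it requests $I$ and returns. If $k\geq1$, it uses the line
\[
L(z):=w+(k-1)2^{-c}(z-p)
\]
and proceeds as follows:
\begin{enumerate}
\item Create a child with home $I$ and repeat the following, where $z$ is the current position. If $y_t>L(z)$, discard the child and go to~(2). Otherwise apply the child, let $K$ be its request, and call $\Cross(k-1,K,L(z))$.
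\item Let $m>n$ be least such that $z$ is a multiple of $2^{-m}$ and $L(z+2^{-m})\leq y_t$. Let $I^*:=[q-2^{-m},q)$. For each cell $[u,v)$ of level $m$ in $[z,q-2^{-m})$, from left to right, call $\Cross(k-1,[u,v),L(v))$.
\item Wait in $I^*$ until $y_t\geq L(q)$ and $\psi(n,[y_t]_{n+c})$ halts within $t$ steps with value $2^np$. Then complete $I^*$ and return.
\end{enumerate}
For $m\geq n$, the line $L$ maps multiples of $2^{-m}$ to multiples of $2^{-m-c}$. So the recursive calls have arguments of the required form.

\medskip

We now turn to the verification, and first check that the construction is well-defined.

\begin{lem}\label{lem:welldefined}
Whenever a strategy is applied at a stage $t$, its position is $x_t$, and after finitely many steps it requests a cell that has left endpoint $x_t$ and lies in the left half of its home.
\end{lem}
\begin{proof}
We first show that every application ends with the request of a cell that begins at the position of the strategy and lies in the left half of its home. This is clear for the first application of a strategy. For later applications we use induction on $t$ and, within stage $t$, downward induction on the rank; this is possible since only finitely many strategies were created before stage $t$.

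So assume that the children of a strategy have behaved as claimed. Then every wait in a cell keeps the position inside that cell, and every round of a wait and every completion makes a request. By induction on $k$, a call of $\Cross(k,I,w)$ requests only consecutive subcells of $I$, never runs infinitely long without making a request, and has reached the right endpoint of $I$ if it returns. Hence, in both programs, the strategy moves over exactly the cell requested by a child before it applies that child again. In particular it applies each child at most once per stage, and only when their positions agree. It follows that the application ends, and that the requested cell begins at the position of the strategy and is contained in $H$.

The position of the strategy of rank $0$ is $x_t$ by construction. A parent applies its children before making its own request of that stage, so the same holds for every strategy applied at stage $t$.
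\end{proof}

Thus $(x_t)_t$ is computable and increasing, and its limit $x$ lies in $(0,1)$. Call a strategy \emph{permanent} if it is applied at infinitely many stages. By Lemma~\ref{lem:welldefined}, the home of a permanent strategy contains $x$ and almost all $x_t$.

The next lemma states that $\Cross$ forces the intended gain.

\begin{lem}\label{lem:gain}
Assume that the hypothesis of $\mathcal{R}_e$ holds. Consider a call $\Cross(k,I,w)$ of a strategy for $\mathcal{R}_e$, where $I=[p,q)$ has level $n$ and $y\geq w$.
\begin{enumerate}
\item[(a)] The third argument of every call made in step~(1) or~(2) is at most $y$.
\item[(b)] If step~(3) is reached, then $y\geq L(q)$.
\item[(c)] If the call returns, then $y\geq w+k2^{-n-c}$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $k$. For $k=0$ there is nothing to prove, so let $k\geq1$. By~(c) for $k-1$, if $y\geq w'$ and a call $\Cross(k-1,[u,v),w')$ returns, then
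\begin{equation}\label{eq:gain}
y\geq w'+(k-1)2^{-c}(v-u)=w'+L(v)-L(u).
\end{equation}
We have $y\geq w=L(p)$. So~\eqref{eq:gain} shows that $y\geq L(z)$ at the beginning of every round of step~(1).

At the beginning of step~(2) we have $y\geq y_t\geq L(z+2^{-m})$. By~\eqref{eq:gain}, the inequality $y\geq L(z+2^{-m})$ persists as the position $z$ advances from one cell of level $m$ to the next. This proves~(a). At the end of step~(2) the position is $q-2^{-m}$, which proves~(b).

For~(c), let $t$ be the stage at which the wait in step~(3) ends. As $L(q)$ is a multiple of $2^{-n-c}$, we have $[y_t]_{n+c}\geq2^{n+c}L(q)$. Moreover $\psi(n,[y_t]_{n+c})=2^np$. Since the call returns, $x\geq q$, and hence $\psi(n,[y]_{n+c})=[x]_n\neq2^np$. Therefore $[y]_{n+c}>[y_t]_{n+c}$, and
\[
y\geq L(q)+2^{-n-c}=w+k2^{-n-c}.\qedhere
\]
\end{proof}

We can now treat the two kinds of requirements.

\begin{prop}\label{prop:R}
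If a strategy for $\mathcal{R}_e$ is permanent, then it has a permanent child and $\mathcal{R}_e$ is satisfied.
\end{prop}
\begin{proof}
In the initial call we have $L(q)=1$, whereas $y_t<1$ for all $t$. So this call never returns. Among the calls of the strategy that never return, choose one, say $\Cross(k,I,w)$ with $I=[p,q)$ of level $n$, for which $k$ is least. Then $k\geq1$, and all calls made by this call return. Hence it runs through infinitely many rounds either of step~(1) or of the wait in step~(3). In both cases the corresponding child is permanent, and so $x\in I$.

Assume that the hypothesis of $\mathcal{R}_e$ holds. The initial call has third argument $0\leq y$. By Lemma~\ref{lem:gain}~(a), every call of the strategy therefore has third argument at most $y$, and the lemma applies to the chosen call.

Suppose that the wait in step~(3) never ends. By Lemma~\ref{lem:gain}~(b) we have $y\geq L(q)$. As $y$ is irrational, all large $t$ satisfy $y_t\geq L(q)$ and $[y_t]_{n+c}=[y]_{n+c}$. Since $\psi(n,[y]_{n+c})=[x]_n=2^np$, the wait does end, a contradiction.

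So the call stays in step~(1) forever. At each of the infinitely many stages $t$ at which a round begins, we have
\[
y_t\leq L(x_t)\leq y;
\]
the first inequality holds because step~(1) is not left, and the second by Lemma~\ref{lem:gain}~(a). Passing to the limit gives $y=L(x)=(k-1)2^{-c}x+b$, where $b:=w-(k-1)2^{-c}p$ is dyadic.
\end{proof}

\begin{prop}\label{prop:P}
If a strategy for $\mathcal{P}_e$ is permanent, then it has a permanent child and $\mathcal{P}_e$ is satisfied.
\end{prop}
\begin{proof}
Suppose that the wait in some piece $K'$ never ends. Then the child created for this wait is permanent, and $K'$ contains almost all $x_t$. If $\varphi_e$ were total and increasing, the wait would end. So $\mathcal{P}_e$ holds vacuously.

Otherwise the main child is permanent. The pieces then form a sequence of consecutive cells whose endpoints tend to $x$. Assume that $\varphi_e$ is total and increasing. Every piece contains a term of the increasing sequence $(x_{\varphi_e(i)})_i$. Given $n$, compute a stage $t\geq n+1$ at which the main child is applied. The pieces created from then on cover $[x_t,x)$ and have length at most $2^{-n-1}$. For $i\geq t$ we have $\varphi_e(i)\geq t$, so $x_{\varphi_e(i)}$ lies in one of these pieces, and $x_{\varphi_e(i+1)}$ lies in the same or the next one. Thus $x_{\varphi_e(i+1)}-x_{\varphi_e(i)}<2^{-n}$ for all $i\geq t$.
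\end{proof}

The strategy of rank $0$ is permanent. By Propositions~\ref{prop:R} and~\ref{prop:P} there are permanent strategies of all ranks, and all requirements are satisfied. In particular, $x$ is nearly computable. If $x$ were computable, then $x\lecl\Omega$, and some $\mathcal{R}_e$ would make $\Omega$ computable. So $x$ is not computable.

Finally, let $y$ be left-computable with $x\lecl y$. Then $y$ is irrational, and after subtracting an integer we may assume that $y\in(0,1)$. Some $\mathcal{R}_e$ gives $y=k2^{-c}x+b$ with dyadic $b$, and $k\neq0$ as $y$ is irrational. Hence $x$ is rigid.
\end{proof}

If $x$ is nearly computable, then so is $kx$ for every $k\in\IN$. Proposition~\ref{prop:cone} and Fact~\ref{fact:nc} thus yield the following corollary.

\begin{kor}
There exist left-computable numbers $x\ltcl y$, both nearly computable and hence not random, such that no left-computable number lies strictly between them.\qed
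\end{kor}

\section{Undecidability}

In this last section we prove our fourth main result. The divisibility lattice supplies arbitrarily large definable finite sets, namely the sets of primes dividing a given number. It remains to code edges between these primes. We do so with parts of the left cut of $x$. Here we need the number from Theorem~\ref{thm:construction}: the parts of the cut will be computably enumerable sets, and all such sets are cl-reducible to every random left-computable number~\cite{DHL04}.

List the rationals in $(0,1)$ without repetition as $q_0,q_1,\dots$, by increasing denominator in lowest terms, and let $d_i$ be the odd part of the denominator of $q_i$. This denominator is at most $i+2\leq2^{i+1}$. Hence, for $n>i$, the denominator of $2^nq_i$ is exactly $d_i$.

Fix $x$ as in Theorem~\ref{thm:construction}. For a finite set $E$ of odd numbers greater than $1$, define the left-computable number
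\[
z_E:=\sum\big\{2^{-(i+1)}\colon d_i\in E\text{ and }q_i<x\big\}.
\]
Infinitely many $i$ do not contribute to this sum. So knowing $[z_E]_n$ amounts to knowing which $i<n$ with $d_i\in E$ satisfy $q_i<x$.

\begin{lem}\label{lem:coding}
For such a set $E$ and an odd $l\geq1$, the following statements are equivalent:
\begin{enumerate}
\item Some element of $E$ divides $l$.
\item There is a left-computable $z$ with $z\lecl z_E$ and $z\lecl lx$, but $z\nlecl x$.
\end{enumerate}
\end{lem}
\begin{proof}
``$(1)\Rightarrow(2)$'': Let $d\in E$ divide $l$, and let $z:=z_{\{d\}}$. Clearly $z\lecl z_E$. If $i<n$ and $d_i=d$, then $2^nlq_i$ is an integer, and $q_i<x$ holds if and only if $2^nlq_i\leq[lx]_n$. Thus $z\lecl lx$. The $q_i$ with $d_i=d$ are dense in $(0,1)$, so $z$ computes $x$ and is not computable.

Suppose that $z\lecl x$ with constant $c$. Let $(x_t)_t$ be a left-approximation of $x$, and approximate $z$ by
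\[
z_t:=\sum\big\{2^{-(i+1)}\colon i<t,\ d_i=d\text{ and }q_i\leq x_t\big\}.
\]
Let $f$ be the function that Lemma~\ref{lem:sync} provides for the reduction of $z$ to $x$. Assume that $d_i=d$, that $s>i$, and that $q_i\in(x_{f(s)},x_{f(s+1)}]$. Then $[z_{f(s)}]_{i+1}<[z_{f(s+1)}]_{i+1}$, and so the interval $(x_{f(s)},x_{f(s+1)}]$ also contains a multiple of $2^{-i-1-c}$. As $2^{i+1+c}q_i$ has denominator $d>1$, it follows that
\[
x_{f(s+1)}-x_{f(s)}\geq2^{-i-1-c}/d.
\]
By Fact~\ref{fact:nc}, we can compute from $i$ a number $s_i>i$ such that this inequality fails for all $s\geq s_i$. Then $q_i<x$ if and only if $q_i\leq x_{f(s_i)}$. So $z$ is computable, a contradiction.

\smallskip

``$(2)\Rightarrow(1)$'': Assume that no element of $E$ divides $l$, and let $z\lecl z_E$ and $z\lecl lx$, both with constant $c$. We show that $z\lecl x$. Fix $h\in\IN$ with $2^h>ld$ for all $d\in E$. Given $n$, let $N:=n+c$ and
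\[
Q:=\{q_i\colon i<N\text{ and }d_i\in E\}.
\]
For $q_i\in Q$, the number $2^Nlq_i$ is not an integer, and its denominator divides $d_i$. So the distance from $q_i$ to any multiple of $2^{-N}/l$ is greater than $2^{-N-h}$.

From $[x]_{N+h}$ we obtain the cell $C$ of level $N+h$ that contains $x$. By the above, $C$ contains no element of $Q$ or no multiple of $2^{-N}/l$, and we can effectively choose an alternative that holds. In the first case $C$ determines $[z_E]_N$, and in the second it determines $[lx]_N$. In either case, one of the two reductions yields $[z]_n$. Thus $z\lecl x$ with constant $c+h$.
\end{proof}

We combine this with a classical result on graphs, by which we mean non-empty sets with a symmetric irreflexive relation.

\begin{fact}[Lavrov; see~\cite{ELTT65}]\label{fact:graphs}
No computable set of first-order sentences contains all sentences that are true in all graphs and omits all sentences that are false in some finite graph.
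\end{fact}

\begin{theorem}
The first-order theory of $\LL$ is undecidable.
\end{theorem}
\begin{proof}
Any three degrees $\mathbf a,\mathbf b,\mathbf t\in\LL$ define a set of vertices and a set of edges as follows. The vertices are the degrees $\mathbf u$ with $\mathbf a<\mathbf u\leq\mathbf t$ such that no degree lies strictly between $\mathbf a$ and $\mathbf u$. Two distinct vertices $\mathbf u$ and $\mathbf v$ are adjacent if
\[
(\forall\mathbf w\geq\mathbf u,\mathbf v)\,(\exists\mathbf z)\;\big(\mathbf z\leq\mathbf w\wedge\mathbf z\leq\mathbf b\wedge\mathbf z\nleq\mathbf a\big).
\]
If there is at least one vertex, this is a graph.

Every finite graph $G$ arises in this way. Indeed, we may assume that its vertices are distinct odd primes $p_1,\dots,p_r$. Let $E$ be the set of products $p_ip_j$ such that $p_i$ and $p_j$ are adjacent in $G$. Let $\mathbf a$, $\mathbf b$ and $\mathbf t$ be the degrees of $x$, of $z_E$ and of $p_1\cdots p_rx$, respectively. By Proposition~\ref{prop:cone}, the vertices are the degrees of the numbers $p_ix$, and for $i\neq j$ the degree of $p_ip_jx$ is the least upper bound of the degrees of $p_ix$ and $p_jx$. By Lemma~\ref{lem:coding}, these two vertices are adjacent if and only if some element of $E$ divides $p_ip_j$, that is, if and only if $p_ip_j\in E$.

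From a sentence $\theta$ about graphs we can compute a sentence $\theta^*$ about partial orders which says that $\theta$ holds in every graph defined by three parameters in this way. If $\theta$ is true in all graphs, then $\theta^*$ holds in $\LL$. If $\theta$ is false in some finite graph, then $\theta^*$ fails in $\LL$. By Fact~\ref{fact:graphs}, the set of $\theta$ for which $\theta^*$ holds in $\LL$ is not computable.
\end{proof}

Our coding uses the degree of a rigid number as a parameter, and we do not know whether such degrees can be recognized within $\LL$. This leaves the following question.

\begin{opqn}
Are the degrees of rigid numbers first-order definable in $\LL$? Is the theory of $\LL$ as complicated as true first-order arithmetic?
\end{opqn}

\end{document}
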